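\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\m}{{\mathfrak m}}
\begin{document}
\title{The critical group of almost every cubelike graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A cubelike graph is a Cayley graph of $\F_2^n$. We determine the Sylow
$2$-subgroup of the critical group of almost every cubelike graph, up to an
index which is negligible on the logarithmic scale, and we do the same for the
Smith group. We also show, for every prime $p$ and every Cayley graph of
$\F_p^n$, that the proportion of invariant factors of the Laplacian divisible by
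$p^j$ is $p^{-j}+O(\rho^{-1/2})$, where $\rho$ is the rank of the Gram matrix
of the connection set.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite abelian group and $S=-S$ a subset of $G\setminus\{0\}$.
The Cayley graph with connection set $S$ has vertex set $G$, and two vertices
are adjacent when their difference lies in $S$. Let $A$ be its adjacency matrix
and $L=|S|I-A$ its Laplacian matrix. The cokernel of $A$ over $\Z$ is the
\emph{Smith group} of the graph, and the torsion subgroup of the cokernel of $L$
is the \emph{critical group}, or sandpile group.

At a prime which does not divide $|G|$, both groups can be read off from the
eigenvalues, as Ducey and Jalil showed \cite{DJ}. The difficulty lies at the
primes dividing $|G|$. There the groups have been computed for particular
families. Chandler, Sin and Xiang found both groups for the Paley graphs
\cite{Paley}. They found the Smith group of the $n$-cube in \cite{CSX}, where
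they also raised the question of its critical group. For the latter, Bai
\cite{Bai} had counted the even invariant factors and the summands $\Z/2$.

Gao, Marx-Kuo, McDonald and Yuen \cite{GMMY} took up the problem for arbitrary
\emph{cubelike} graphs, that is, for $G=\F_2^n$. For connected graphs they
proved that the critical group has at least $2^{n-1}-1$ even invariant factors,
with equality exactly when $\sum_{s\in S}s\ne0$. They also bounded the largest
factor, and found the $n-1$ largest for the cube. (See \cite{Yuen} for a related
problem.) We know of no earlier description, even an approximate one, of the
factors between these two extremes for a general connection set. The aim of this
paper is to give one. Our results are asymptotic, and we do not obtain an exact
diagonal form.

We write $v$ for the $p$-adic valuation and $\Z_p$ for the $p$-adic integers.
If $X$ is a square matrix over $\Z$ or $\Z_p$, let $\nu_j(X)$ be the number of
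its invariant factors, zeros included, that are divisible by $p^j$. If $H$ is a
finite abelian $p$-group, let $\nu_j(H)$ be the number of its cyclic factors of
order at least $p^j$. The \emph{Gram matrix} of a set $S\subseteq\F_p^n$ is the
$n\times n$ matrix $B$ over $\F_p$ with $B_{ik}=\sum_{s\in S}s_is_k$.

The first theorem applies to every prime and to each individual graph.

\begin{theorem}\label{bulk}
There is an absolute constant $C$ with the following property. Suppose that
$G=\F_p^n$ and that the Gram matrix of $S$ has rank $\rho\geq1$. Let $X=aI-A$,
where $a\equiv|S|\pmod p$. Then for all $j\geq1$,
\[
\bigl|\nu_j(X)-p^{n-j}\bigr|\leq
Cp^n\min\bigl\{\rho^{-1/2},\ \exp(-\rho/(Cp^{2j}))\bigr\}.
\]
\end{theorem}

This covers $L$, and it covers $A$ when $p$ divides $|S|$. (Otherwise $p$ does
not divide $\det A$.) Thus the invariant factors are distributed $p$-adically
like the integers $1,2,3,\dots$. This behavior is visible in the diagonal form
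found in \cite{CSX}, and we see that it is shared by all Cayley graphs of
$\F_p^n$ with $\rho$ large. That diagonal form has $\binom n{n/2}$ zeros, so the
term $\rho^{-1/2}$ cannot be improved. The complete graph shows that some
condition on $S$ is needed.

The error term in Theorem~\ref{bulk} hides a small proportion of the cyclic
factors. For a typical cubelike graph these turn out to account for half of the
logarithm of the order of the Sylow $2$-subgroup. Our main theorem describes them
as well. For $p=2$, define
\begin{equation}\label{model}
H(\ell)=\Z/2^{\ell}\oplus\bigoplus_{k=1}^{\ell-1}\Z/2^{v(k)},\qquad
M_n=\bigoplus_{0\leq i\leq n/2}H(n-2i+1)^{\binom ni-\binom n{i-1}}.
\end{equation}
We have $\log_2|M_n|\sim2^{n+1}$. The distance between two finite abelian
$2$-groups will be measured by
\[
d(H,H')=\sum_{j\geq1}|\nu_j(H)-\nu_j(H')|.
\]
This is the size of the symmetric difference of their Young diagrams. In
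particular, $H$ and $H'$ have isomorphic subgroups whose indices have product
$2^{d(H,H')}$.

\begin{theorem}\label{main}
Let each nonzero element of $\F_2^n$ belong to $S$ independently with
probability $\theta$, where $\theta(1-\theta)2^n\geq2^{n^{2/3}}$. Let $H$ be the
Sylow $2$-subgroup of the critical group of the Cayley graph. Then, uniformly in
$\theta$,
\[
\E\,d(H,M_n)=O\bigl(2^nn^{-1/4}(\log n)^{3/4}\bigr).
\]
Conditionally on $|S|$ being even, the same holds for the Sylow $2$-subgroup of
the torsion part of the Smith group.
\end{theorem}

The choice $\theta=\frac12$ gives the uniform distribution on connection sets.

\begin{corollary}\label{shape}
With probability tending to $1$, the group $H$ has the following properties.
\begin{enumerate}
\item[(a)] $\log_2|H|=(1+o(1))2^{n+1}$.
\item[(b)] If $2^j=o(\sqrt n)$, the multiplicity of $\Z/2^j$ in $H$ is
$(1+o(1))2^{n-j-1}$.
\item[(c)] For fixed $x>0$, the number of cyclic factors of order at least
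$2^{x\sqrt n}$ is $(e^{-x^2/2}+o(1))\binom n{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{corollary}

The corresponding problem for Erd\H os--R\'enyi graphs was solved by Wood
\cite{Wood}. In that case each Sylow subgroup stays bounded in probability and
remains random in the limit. Here the group is very large and its shape is
asymptotically deterministic.

The proofs rest on a basis of the group ring built from the divided powers of
the Laplacian. For the cube, it reduces to a basis of the kind used by Wilson
\cite{Wilson} and Bier \cite{Bier} for inclusion matrices of subsets, and
applied in \cite{CSX}. We show that such a basis exists for every connection set
and that its shape depends only on the Gram matrix. The large elementary
divisors come from a much smaller matrix. We control the minors of that matrix
by adding a random scalar to the Laplacian, and then show that a random
connection set simulates the random scalar.

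\section{Elementary divisors of block matrices}
The \emph{exponents} of a square matrix $X$ over $\Z_p$ are the valuations
$a_1\leq a_2\leq\cdots$ of its invariant factors. For $e\geq0$ put
\[
\Lambda_e(X)=\sum_{j=1}^e\nu_j(X)=\sum_i\min(a_i,e).
\]
This is the length of the cokernel of $X$ over $\Z/p^e$. We define
$\Lambda_e(H)$ for a finite abelian $p$-group in the same way. If $Y$ is a
$b\times b$ matrix and $\delta_k$ is the least valuation of a $k\times k$ minor
of $Y$, then $\delta_k$ is the sum of the $k$ smallest exponents. Hence
\begin{equation}\label{minors}
\Lambda_e(Y)=\min_{0\leq k\leq b}\bigl(\delta_k+(b-k)e\bigr).
\end{equation}

\begin{lemma}\label{block}
\textup{(a)} If one row or column of $X$ is replaced by zero, each $\nu_j$
increases by $0$ or $1$. Hence an arbitrary change to one row or column alters
$\nu_j$ by at most $1$.

\textup{(b)} Let $X=\left[\begin{smallmatrix}\Delta&*\\0&Y\end{smallmatrix}\right]$,
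where $Y$ is $b\times b$ and the exponents of $\Delta$ are at most $\lambda$. Then
\[
0\leq\nu_j(X)-\nu_j(\Delta)\leq b,\qquad
0\leq\Lambda_e(\Delta)+\Lambda_e(Y)-\Lambda_e(X)\leq b\lambda.
\]
\end{lemma}
\begin{proof}
(a) By transposition it suffices to treat columns. The number $\nu_j(X)$ is the
minimal number of generators of $p^{j-1}\coker X$. If $X'$ is the new matrix, this
module is a quotient of $p^{j-1}\coker X'$ by a cyclic submodule.

(b) Replacing the last $b$ columns by zero gives a matrix with
$\nu_j=\nu_j(\Delta)+b$, so the first statement follows from (a). Over $\Z/p^e$
we have an exact sequence
\[
\ker Y\to\coker\Delta\to\coker X\to\coker Y\to0.
\]
The image of the first map is generated by $b$ elements and is killed by
$p^\lambda$. This gives the second statement.
\end{proof}

\section{String bases for divided power modules}\label{strings}
Let $D$ be the divided power algebra over $\F_p$. It has basis
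$\gamma_0,\gamma_1,\dots$, with $\gamma_i\gamma_k=\binom{i+k}k\gamma_{i+k}$,
and $\gamma_k$ acts on a tensor product of $D$-modules as
$\sum_i\gamma_i\otimes\gamma_{k-i}$. Let $V(\ell)$ be the quotient of $D$ by the
span of the $\gamma_k$ with $k\geq\ell$. We give the image of $\gamma_k$ in
$V(\ell)$ the \emph{weight} $\ell-1-2k$, and we add weights in tensor products.

A \emph{string basis} of a $D$-module is a basis of the form
\[
\{\gamma_kw\mid w\in W,\ 0\leq k<\ell_w\}.
\]
The vectors with a given $w$ form a \emph{string} of length $\ell_w$.

\begin{lemma}\label{weyl}
The module $V(\ell_1)\otimes\cdots\otimes V(\ell_m)$ has a string basis in which
each $w$ has weight $\ell_w-1$.
\end{lemma}
\begin{proof}
The module $V(\ell)$ is the Weyl module of highest weight $\ell-1$ for the
algebraic group $SL_2$, with the $\gamma_k$ acting as the divided powers of the
lowering operator. A tensor product of Weyl modules has a filtration whose
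factors are Weyl modules; this is the dual form of \cite[II.4.21]{Jantzen}. Lift
the highest weight vector of each factor to a weight vector $w$ of the tensor
product.
\end{proof}

The module $V(2)^{\otimes m}$ has a basis indexed by the subsets of an $m$-set,
and the $\gamma_k$ act on it by the inclusion matrices. Counting weights shows
that it has $\binom mi-\binom m{i-1}$ strings of length $m-2i+1$, starting among
the $i$-subsets. These are the lengths and multiplicities in (\ref{model}).

We shall call the following $D$-modules \emph{active}:
\begin{equation}\label{active}
V(2),\qquad V(2)\oplus V(1)\oplus V(1),\qquad
V(\tfrac{p+1}2)\oplus V(\tfrac{p-1}2)\quad(p\text{ odd}).
\end{equation}
Let $D_j$ be the span of the $\gamma_k$ with $k<p^j$. It is a local Hopf
subalgebra of $D$, with socle spanned by $\gamma_{p^j-1}$.

\begin{lemma}\label{count}
Let $U$ be the tensor product of $m\geq1$ active modules and a module on which
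$\gamma_k=0$ for $k\geq1$. There are absolute constants $C_0,C_1$ such that:
\begin{enumerate}
\item[(a)] The string basis of $U$ obtained by applying Lemma~\ref{weyl} to each
summand has at most $C_0m^{-1/2}\dim U$ strings.
\item[(b)] $U$ has a free $D_j$-submodule of codimension at most
$2\exp(-m/(C_1p^{2j}))\dim U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each string has exactly one vector of weight $0$ or $1$. The weight of a
uniformly chosen vector in the product basis of $U$ is a sum of $m$ independent
integer random variables, none of which takes any value with probability greater
than $\frac12$. By the Kolmogorov--Rogozin inequality \cite{Rogozin}, such a sum
takes each value with probability $O(m^{-1/2})$, with an absolute constant.

(b) By Lucas' theorem, $\gamma_k\gamma_{ip^j}=\gamma_{k+ip^j}$ for $k<p^j$. So
the vectors $\gamma_{ip^j}w$ with $(i+1)p^j\leq\ell_w$ generate a free
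$D_j$-submodule, whose codimension is at most $p^j$ times the number of strings.
By (a), a product of $m_0=\lceil4C_0^2p^{2j}\rceil$ active modules therefore has a
free submodule of at least half its dimension. Over a finite-dimensional Hopf
algebra, free submodules are direct summands, and the tensor product of a free
module with any module is free. Hence $U$ has a free submodule of codimension at
most $2^{-\lfloor m/m_0\rfloor}\dim U$.
\end{proof}

\section{The group ring}\label{ring}
From now on $G=\F_p^n$ and $R=\Z_p[G]$. We write $[s]$ for the element of $R$
corresponding to $s\in G$, and identify an element of $R$ with the operator of
multiplication by it. Thus $A=\sum_{s\in S}[s]$ and $L=\sum_{s\in S}(1-[s])$.
This is the point of view of \cite{BKR} and \cite{GMMY}.

Given a basis $e_1,\dots,e_n$ of $G$, put $y_i=1-[e_i]$. The monomials
$y^\alpha$ with $0\leq\alpha_i<p$ form a basis of $R$, and $y_i^p\in py_iR$. So
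$R/pR$ is the graded algebra $\F_p[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p)$. Let
$\m=(p,y_1,\dots,y_n)$ be the maximal ideal of $R$, and write
$\gamma_k(x)=x^k/k!$. For $k\geq1$, we have
$y_i^k\in p^{\lfloor(k-1)/(p-1)\rfloor}R$ and
$v(k!)\leq\lfloor(k-1)/(p-1)\rfloor$. Therefore $\gamma_k(y_i)\in R$, while
$\gamma_k(p)\in p\Z_p$. It follows that $\gamma_k(f)\in R$ for every $f\in\m$.

We shall study the elements
\begin{equation}\label{f}
f=pc+\sum_{s\neq0}m_s(1-[s]),\qquad c,m_s\in\Z_p,\quad m_s=m_{-s}.
\end{equation}
They include the matrices $X$ of Theorem~\ref{bulk}. When $p=2$, each element of
$\m$ has a unique expression of this form. The Gram matrix of $f$ is given by
$B_{ik}=\sum_sm_ss_is_k\in\F_p$, and we denote its rank by $\rho$. A change of
basis in $G$ replaces $B$ by a congruent matrix. By the classification of
symmetric matrices \cite{Albert}, if $\rho\geq1$ we may assume that $f$ is of one
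of three types.
\begin{enumerate}
\item[I.] $p=2$ and $B=\diag(I_\rho,0)$.
\item[II.] $p=2$ and $B$ is the block sum of $\rho/2$ copies of
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and a zero matrix.
\item[III.] $p$ is odd and $B$ is diagonal.
\end{enumerate}
For $p=2$, type I occurs exactly when $B$ has a nonzero diagonal entry, that is,
when $\sum m_ss\neq0$. This is the case called generic in \cite{GMMY}.

When $p=2$ we shall also use the polynomials
\[
g_k(x)=\frac{x(x-2)\cdots(x-2k+2)}{k!},\qquad
\sum_kg_k(x)t^k=(1+2t)^{x/2}.
\]
Let $\mathcal P_\ell$ be the $\Z_2$-span of the $\gamma_k(x)$ with $k<\ell$.
Since $\frac12\log(1+2t)\in t+t^2\Z_2[[t]]$, the $g_k$ with $k<\ell$ form
another basis of $\mathcal P_\ell$. So do the $\gamma_k(x-2c)$ with $k<\ell$, for
any $c\in\Z_2$. Both changes of basis are unitriangular.

\section{Bases for the group ring and the matrix of the Laplacian}

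\begin{lemma}\label{leading}
Let $f$ be as in \textup{(\ref{f})}, with $\rho\geq1$. In type \textup I put
$z_k=g_k(f)$ and $\epsilon=1$. In types \textup{II} and \textup{III} put
$z_k=\gamma_k(f)$ and $\epsilon=2$. Then the image of $z_k$ in $R/pR$ has no
terms of degree less than $\epsilon k$. If $\gamma_k\in D$ acts by multiplication
by the part of degree $\epsilon k$, then $R/pR$ becomes a module of the form in
Lemma~\ref{count}, with $m\geq\rho/2$.

In type \textup I we have moreover $g_k(f)\in\m^k$, and the active factors are
the $\rho$ modules $\F_2[y_i]/(y_i^2)\cong V(2)$, $i\leq\rho$.
\end{lemma}
\begin{proof}
Suppose $f$ has type I. Each $\frac12(1-[s])$ is an idempotent, so
\[
\sum_kg_k(f)t^k=(1+2t)^c\prod_{s\neq0}\bigl(1+t(1-[s])\bigr)^{m_s}.
\]
Hence $g_k(f)\in\m^k$, and its part of degree $k$ modulo $2$ is the coefficient
of $t^k$ in $\prod_s(1+t\bar s)^{m_s}$, where $\bar s=\sum_is_iy_i$. Linear forms
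$a,a',b$ in $R/2R$ have square zero, so they satisfy
\begin{gather*}
1+t(a+b)=(1+ta)(1+tb)(1+t^2ab),\\
1+t^2(a+a')b=(1+t^2ab)(1+t^2a'b).
\end{gather*}
By induction on the number of nonzero coordinates of $s$,
\[
1+t\bar s=\prod_i(1+ty_i)^{s_i}\prod_{i<k}(1+t^2y_iy_k)^{s_is_k}.
\]
Every factor here has square $1$. Therefore
\[
\prod_s(1+t\bar s)^{m_s}=\prod_i(1+ty_i)^{B_{ii}}\prod_{i<k}(1+t^2y_iy_k)^{B_{ik}}
=\prod_{i\leq\rho}(1+ty_i),
\]
which proves the lemma in type I.

In type II, the linear part of $f$ modulo $2$ is $\sum B_{ii}y_i=0$, and the
quadratic part is
\[
\sum_{i<k}B_{ik}y_iy_k=y_1y_2+\dots+y_{\rho-1}y_\rho.
\]
In type III we have $f=pc+\frac12\sum m_s(1-[s])(1-[-s])$. So the linear part
modulo $p$ vanishes again, and the quadratic part is $-\frac12\sum B_{ii}y_i^2$.
In both cases $f=pz+\sum_{|\alpha|\geq2}a_\alpha y^\alpha$ for some $z\in R$.
If $|\alpha|\geq2$, write $y^\alpha=y_iy_hz'$, where possibly $i=h$. Then
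$\gamma_k(y^\alpha)=\gamma_k(y_i)y_h^kz'^k$, which lies in $pR$ for $k\geq p$. Thus
\[
\sum_k\gamma_k(f)t^k\equiv\prod_{|\alpha|\geq2}\ \sum_{k<p}
\frac{(a_\alpha y^\alpha t)^k}{k!}\pmod p.
\]
The coefficient of $t^k$ has no terms of degree less than $2k$, and its part of
degree $2k$ comes from the factors with $|\alpha|=2$. In type II, each pair of
variables $y_{2i-1},y_{2i}$ with $2i\leq\rho$ therefore gives the second module
in (\ref{active}). In type III, each $y_i$ with $B_{ii}\ne0$ gives the third, with
summands generated by $1$ and $y_i$.
\end{proof}

Choose a string basis of $R/pR$ as in Lemma~\ref{count}(a). Within each summand
the weight determines the degree, so the generators $w$ are homogeneous. Lift each
of them to a combination of monomials of the same degree in $R$, still denoted by
$w$. Let $b$ be the number of strings. The lowest terms of the elements $z_kw$,
$k<\ell_w$, form a basis of $R/pR$. So these elements are a basis of $R$. In all
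three types it follows that
\begin{equation}\label{basis}
\{\gamma_k(f)w\mid w\in W,\ 0\leq k<\ell_w\}
\end{equation}
is a basis of $R$.

Now $f\cdot\gamma_k(f)w=(k+1)\gamma_{k+1}(f)w$. We write the images of the basis
vectors as columns. We put at the end the columns labeled by the last vectors of
the strings, and the rows labeled by their first vectors. The matrix of $f$ then
has the form
\begin{equation}\label{form}
\begin{bmatrix}\Delta&*\\0&Y\end{bmatrix},\qquad
\Delta=\bigoplus_{w\in W}\diag(1,2,\dots,\ell_w-1),
\end{equation}
where $Y$ is a $b\times b$ matrix with rows and columns indexed by $W$.

\subsection{Proof of Theorem~\ref{bulk}}
Take $f=X$. Since $\sum\ell_w=p^n$, the number
$\nu_j(\Delta)=\sum_w\lfloor(\ell_w-1)/p^j\rfloor$ lies between $p^{n-j}-b$ and
$p^{n-j}$. By Lemma~\ref{block}(b), $|\nu_j(f)-p^{n-j}|\leq b$. The first bound
now follows from Lemma~\ref{count}(a).

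For the second, let $\mu p^n$ be the codimension of the free submodule in
Lemma~\ref{count}(b). We can choose $(1-\mu)p^{n-j}$ homogeneous vectors $u$ in
$R/pR$ whose images under $\gamma_{p^j-1}$ are linearly independent. They freely
generate a $D_j$-submodule. After lifting them as above, the vectors
$\gamma_k(f)u$ with $k<p^j$ form part of a basis of $R$. Modulo $p^j$, the
operator $f$ sends these vectors to $k+1$ times the next one, and sends the last
one to zero. If we replace the other $\mu p^n$ columns by zero, we get a matrix
with $\nu_j=(1-\mu)p^{n-j}+\mu p^n$. By Lemma~\ref{block}(a),
$|\nu_j(f)-p^{n-j}|\leq\mu p^n$. \qed

\section{The large elementary divisors}
For the rest of the paper $p=2$, $n$ is large, and $\beta=2^n/\sqrt n$. Random
elements of $\Z_2$ and of $\m$ are taken with respect to Haar measure. The first
part of the next theorem says that, in the sense of the numbers $\Lambda_e$, the
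group $M_n$ is asymptotically a lower bound for every generic cubelike graph with
$n-\rho=o(\sqrt n)$. The second part says that this bound is attained on average
over scalar shifts.

\begin{theorem}\label{shift}
Let $f\in\m$ have type \textup I, with $\eta=n-\rho\leq n/2$. Then, uniformly
in $e\geq0$,
\[
\Lambda_e(f)\geq\Lambda_e(M_n)-O\bigl(\beta(\eta+\log n)\bigr),
\]
and for random $c\in\Z_2$,
\[
\E\,\bigl|\Lambda_e(f-2c)-\Lambda_e(M_n)\bigr|=O\bigl(\beta(\eta+\log n)\bigr).
\]
\end{theorem}
\begin{proof}
The strings are those of $V(2)^{\otimes\rho}$, multiplied by the $2^\eta$
monomials in $y_{\rho+1},\dots,y_n$. So $b=O(\beta)$, and
\begin{equation}\label{degree}
\deg w=\tfrac12(\rho+1-\ell_w)+h_w,\qquad0\leq h_w\leq\eta.
\end{equation}

We first describe the powers of $\m$. Write $y_I=\prod_{i\in I}y_i$. Since
$y_i^2=2y_i$, the ideal $\m^N$ has the basis $2^{\max(N-|I|,0)}y_I$. The basis
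vector $g_k(f)u$ of $R$ lies in $\m^{k+\deg u}$, and the numbers $k+\deg u$ form
the same multiset as the numbers $|I|$. By comparing indices in $R$, we see that
the elements
\[
2^{\max(N-k-\deg u,\,0)}g_k(f)u\qquad(u\in W,\ k<\ell_u)
\]
also form a basis of $\m^N$. In particular, we can write
\begin{equation}\label{relation}
g_{\ell_w}(f)w=\sum_{u\in W}P_{uw}(f)u,\qquad
P_{uw}=\sum_{k<\ell_u}a_{uwk}\,g_k,
\end{equation}
with $a_{uwk}\in\Z_2$ and $v(a_{uwk})\geq\ell_w+\deg w-\deg u-k$.

Next we see how the matrix $Y$ in (\ref{form}) varies when $f$ is replaced by
$f-2c$, with the same generators $w$. Each element of $R$ has a unique expression
$\sum_uP_u(f)u$ with $P_u\in\mathcal P_{\ell_u}$. The vectors $\gamma_k(f-2c)u$
form a basis of $R$, and in this basis the coordinate of that element at $u$ is
$P_u(2c)$. The operator $f-2c$ sends the last vector of the string of $w$ to
$\ell_w\gamma_{\ell_w}(f-2c)w$. Also
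$\gamma_\ell(x-2c)-g_\ell(x)\in\mathcal P_\ell$. By (\ref{relation}), the
matrix $Y(c)$ belonging to $f-2c$ therefore has entries
\begin{equation}\label{Y}
Y(c)_{uw}=\ell_w\bigl(P_{uw}(2c)-\delta_{uw}\,g_{\ell_w}(2c)\bigr).
\end{equation}

Let $\sigma_k$ be the sum of the lengths of the $k$ shortest strings, and put
\[
T_e=\sum_w\min(\ell_w,e)=\min_k\bigl(\sigma_k+(b-k)e\bigr).
\]
Since $g_k(2c)=2^k\binom ck$, equations (\ref{degree})--(\ref{Y}) give
\[
v(Y(c)_{uw})\geq\ell_w+\deg w-\deg u\geq\tfrac12(\ell_u+\ell_w)-\eta.
\]
So every $k\times k$ minor has valuation at least $\sigma_k-k\eta$. By
(\ref{minors}),
\begin{equation}\label{lower}
\Lambda_e(Y(c))\geq T_e-b\eta\qquad\text{for all }c\in\Z_2.
\end{equation}

For the opposite inequality, let $F_k(c)$ be the principal minor of $Y(c)$ on the
$k$ shortest strings. The off-diagonal entries in row $u$ of (\ref{Y}) are
polynomials in $c$ of degree less than $\ell_u$. The diagonal entry has degree
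$\ell_u$ and leading coefficient $-2^{\ell_u}/(\ell_u-1)!$, whose valuation is at
most $2+\log_2n$. Hence $F_k$ has degree exactly $\sigma_k$, and its leading
coefficient has valuation at most $b(2+\log_2n)$.

Let $\alpha$ be any element of an algebraic closure of $\Q_2$. For $x\geq0$, the
$c\in\Z_2$ with $v(c-\alpha)>x$ lie in a single class modulo
$2^{\lfloor x\rfloor+1}$. Thus
\[
\E\,v(c-\alpha)\leq\int_0^\infty2^{-\lfloor x\rfloor-1}\,dx=1.
\]
On factoring $F_k$ we obtain $\E\,v(F_k(c))\leq\sigma_k+b(2+\log_2n)$. By
(\ref{minors}),
\begin{equation}\label{upper}
\E\,\Lambda_e(Y(c))\leq T_e+b(2+\log_2n).
\end{equation}

Now $\Lambda_e(\Delta)+T_e=2^\eta\Lambda_e(M_\rho)$, and the exponents of
$\Delta$ are at most $\log_2n$. So Lemma~\ref{block}(b), (\ref{lower}) and
(\ref{upper}) prove both statements with $2^\eta\Lambda_e(M_\rho)$ in place of
$\Lambda_e(M_n)$.

Finally, $M_{m+1}$ is obtained from $M_m$ by replacing each $H(\ell)$ by
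$H(\ell+1)\oplus H(\ell-1)$, where $H(0)=0$. For $\ell\leq n$ we have
$0\leq\Lambda_e(H(\ell+1))-\Lambda_e(H(\ell))\leq1+\log_2n$. Therefore
\[
|\Lambda_e(M_{m+1})-2\Lambda_e(M_m)|\leq\tbinom m{\lfloor m/2\rfloor}(1+\log_2n)
\qquad(m<n),
\]
and so $|\Lambda_e(M_n)-2^\eta\Lambda_e(M_\rho)|=O(\beta\eta\log n)$. To remove the
extra logarithm, consider separately the two kinds of cyclic summand in
(\ref{model}). For the summands $\Z/2^\ell$, the argument just given has $1$ in
place of $1+\log_2n$, so they contribute $O(\beta\eta)$. For the remaining summands,
in both $M_n$ and $M_\rho^{2^\eta}$, the number $\nu_j$ is $2^{n-j}+O(\beta)$ for
$j\leq\log_2n$ and is zero for larger $j$. They contribute $O(\beta\log n)$.
\end{proof}

\begin{corollary}\label{haar}
For random $f\in\m$ and $0\leq e\leq n$, we have
$\E\,|\Lambda_e(f)-\Lambda_e(M_n)|=O(\beta\log n)$.
\end{corollary}
\begin{proof}
The coefficients $c$ and $m_s$ in (\ref{f}) are independent random elements of
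$\Z_2$. The matrices $(s_is_k)$ span the symmetric matrices over $\F_2$, so $B$
is a uniformly random symmetric matrix. Each nonzero vector lies in its kernel
with probability $2^{-n}$, whence $\E\,2^\eta<2$. Its diagonal vanishes with
probability $2^{-n}$. So Theorem~\ref{shift} applies outside an event of
probability $O(2^{-n/2})$, on which we use $\Lambda_e\leq n2^n$. Average first
over $c$ and then over the $m_s$.
\end{proof}

\section{Random cubelike graphs}
Let $S$ be as in Theorem~\ref{main}. We let $X$ stand either for $L$, or for $A$
conditioned on $|S|$ being even. In both cases $X\in\m$. Set
\[
\kappa=\lceil n^{3/5}\rceil,\qquad r=\lceil4\sqrt{n\ln n}\,\rceil.
\]
We show that $\Lambda_e(X)$, for $e\leq r$, is nearly determined by $X$ modulo
$\m^\kappa$, and that modulo $\m^\kappa$ we may treat $X$ as a random element of
$\m$.

\begin{lemma}\label{truncate}
If $f\equiv f'\pmod{\m^\kappa}$ and $e\leq r$, then
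$|\Lambda_e(f)-\Lambda_e(f')|=O(2^nn^{-7})$.
\end{lemma}
\begin{proof}
The coefficient of $y_J$ in $(f-f')y_I$ has valuation at least $\kappa+|I|-|J|$.
If $|I|$ and $|J|$ are both within $r/2$ of $n/2$, this is at least
$\kappa-r\geq r$. By Hoeffding's inequality, at most $2^{n+1}n^{-8}$ subsets
have size outside that range. So modulo $2^r$ the two matrices agree outside
that many rows and columns. Apply Lemma~\ref{block}(a).
\end{proof}

We extend each character $\chi$ of $G$ to a homomorphism $R\to\Z_2$. The numbers
$\chi(X)$ are the eigenvalues of $X$, and $\chi(\m^\kappa)=2^\kappa\Z_2$. Put
\[
J_\chi=\{f\in\m/\m^\kappa\mid\chi(f)\equiv0\pmod{2^\kappa}\},
\]
and let $\chi_0$ be the trivial character.

\begin{lemma}\label{uniform}
The class of $X$ modulo $\m^\kappa$ is within $2^{-n}$, in total variation, of the
uniform distribution on $\m/\m^\kappa$ if $X=A$, and of the uniform distribution
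on $J_{\chi_0}$ if $X=L$.
\end{lemma}
\begin{proof}
We first consider $A$ without conditioning. Let
$\psi:R/\m^\kappa\to2^{-\kappa}\Z/\Z$ be a nonzero additive character. The
function $s\mapsto\psi([s])$ is not identically zero, and all of its
$\kappa$-fold differences vanish, since $\prod_{i=1}^\kappa(1-[s_i])\in\m^\kappa$.
As with Reed--Muller codes, such a function is nonzero at $2^{n-\kappa+1}$ points
at least. Indeed, either it is constant, or it has a nonzero difference, whose
support is at most twice as large and to which induction applies.

For $0\ne x\in2^{-\kappa}\Z/\Z$ we have
\[
|1-\theta+\theta\exp(2\pi ix)|^2=1-4\theta(1-\theta)\sin^2\pi x
\leq1-16\,\theta(1-\theta)4^{-\kappa}.
\]
By independence,
\[
|\E\exp(2\pi i\psi(A))|\leq\exp\bigl(-\theta(1-\theta)2^{n-3\kappa}\bigr)
\leq\exp\bigl(-2^{n^{2/3}-3\kappa}\bigr).
\]
On the other hand, $\log_2|R/\m^\kappa|\leq\kappa n^\kappa=2^{o(n^{2/3})}$.
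Summing over $\psi$, we find that $A$ is within $4^{-n}$ of being uniform on
$R/\m^\kappa$.

The condition that $|S|$ be even says that $A\in\m$, a subgroup of index $2$.
This gives the first statement. The second holds because $L$ is the image of $A$
under the surjective additive map $R/\m^\kappa\to J_{\chi_0}$,
$f\mapsto\chi_0(f)-f$.
\end{proof}

The Laplacian always has the eigenvalue $0$ at $\chi_0$, so its distribution is
far from invariant under scalar shifts. We get around this by twisting.

\begin{lemma}\label{transfer}
For $0\leq e\leq r$, we have $\E\,|\Lambda_e(X)-\Lambda_e(M_n)|=O(\beta\log n)$.
\end{lemma}
\begin{proof}
For $X=A$, Lemma~\ref{uniform} allows us to couple $X$ with a random $f\in\m$ so
that $X\equiv f\pmod{\m^\kappa}$ outside an event of exponentially small
probability. The claim follows from Corollary~\ref{haar} and
Lemma~\ref{truncate}, since $\Lambda_e\leq n2^n$ always.

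For $X=L$, choose a character $\chi$ uniformly and independently of $S$. The
automorphism $\tau_\chi:[s]\mapsto\chi(s)[s]$ of $R$ preserves $\m$, does not
change elementary divisors, and maps $J_{\chi_0}$ onto $J_\chi$. So
$\tau_\chi(L)$ modulo $\m^\kappa$ is within $2^{-n}$ of the average of the
uniform distributions on the $J_\chi$. With respect to the uniform distribution
on $\m/\m^\kappa$, this average has density $Z/\E Z$, where $Z(f)$ is the number
of characters $\chi$ with $f\in J_\chi$. Here $\E Z=2^{n-\kappa+1}$.

If $\chi\neq\chi'$, the map $(\chi,\chi'):\m\to(2\Z_2)^2$ is onto. Indeed, it
sends $2$ to $(2,2)$, and it sends some $1-[s]$ to $(2,0)$ or $(0,2)$. So the
events $f\in J_\chi$ are pairwise independent, and
\[
\E\,|Z/\E Z-1|\leq(\E Z)^{-1/2}\leq2^{-n/3}.
\]
Thus $\tau_\chi(L)$ is exponentially close to uniform on $\m/\m^\kappa$, and we
finish as for $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
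The group $H$ is the torsion submodule of the cokernel of $X$ over $\Z_2$. So
$\nu_j(X)=\nu_j(H)+z$, where $z$ is the nullity of $X$. By Lemma~\ref{uniform},
each eigenvalue $\chi(X)$ with $\chi\neq\chi_0$ is within $2^{-n}$ of being
uniform on $2\Z/2^\kappa\Z$. Hence $\E z=O(2^{n-\kappa})$, and
Lemma~\ref{transfer} gives
\begin{equation}\label{partial}
\E\,|\Lambda_e(H)-\Lambda_e(M_n)|=O(\beta\log n)\qquad(0\leq e\leq r).
\end{equation}

The order of $H$ divides every minor of $X$ of size $2^n-z$. It therefore divides
the sum of the principal minors of that size, which is the product of the nonzero
eigenvalues. A nonzero eigenvalue has valuation at most $n+1$, and a random
element of $2\Z_2$ has mean valuation $2$. So
\begin{equation}\label{order}
\E\log_2|H|\leq2^{n+1}+O(n2^{n-\kappa})\leq\log_2|M_n|+O(\beta\log n),
\end{equation}
where we have used $\log_2|H(\ell)|=\ell+v((\ell-1)!)=2\ell-O(\log n)$.

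Let $h=\lceil n^{1/4}(\log n)^{3/4}\rceil$ and
$\varepsilon_j=\E\,|\nu_j(H)-\nu_j(M_n)|$. We sum the $\varepsilon_j$ over three
ranges. For $j>\log_2n$, the number $\nu_j(M_n)$ counts the lengths $\ell\geq j$
in (\ref{model}), so
\begin{equation}\label{tail}
\nu_j(M_n)=\binom n{\lfloor(n+1-j)/2\rfloor}.
\end{equation}

First let $j\leq2h$. The Gram matrix of $X$ is determined by the linear and
quadratic parts of $X$ modulo $2$. By Lemma~\ref{uniform}, it is within $2^{-n}$
of being a uniform symmetric matrix. So $\rho\geq n/2$ outside an event of
probability $O(2^{-n/2})$. Also $\nu_j(M_n)=2^{n-j}+O(\beta)$. By
Theorem~\ref{bulk}, $\varepsilon_j=O(\beta)$, and this range contributes
$O(h\beta)$.

Next let $2h<j\leq r-h$. Since $\nu_j(H)$ is nonincreasing in $j$,
\[
\Lambda_{j+h}(H)-\Lambda_j(H)\leq h\,\nu_j(H)\leq\Lambda_j(H)-\Lambda_{j-h}(H).
\]
By (\ref{partial}),
\[
\varepsilon_j\leq\nu_{j-h}(M_n)-\nu_{j+h}(M_n)+O(h^{-1}\beta\log n).
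\]
The differences telescope to at most $2h\,\nu_h(M_n)=O(h\beta)$. So this range
contributes $O(h\beta+rh^{-1}\beta\log n)=O(h\beta)$.

Finally, (\ref{tail}) and Hoeffding's inequality give
$\sum_{j>r-h}\nu_j(M_n)=O(\beta)$. By (\ref{partial}) and (\ref{order}),
\[
\E\sum_{j>r-h}\nu_j(H)=\E\log_2|H|-\E\,\Lambda_{r-h}(H)=O(\beta\log n).
\]
Adding the three contributions, we obtain $\E\,d(H,M_n)=O(h\beta)$, as
required. \qed

\subsection{Proof of Corollary~\ref{shape}}
By Markov's inequality, $d(H,M_n)=o(2^n)$ with probability tending to $1$. This
gives (a). Part (b) follows from Theorem~\ref{bulk}, with the estimates for $\rho$
and $z$ above, since the multiplicity of $\Z/2^j$ is $\nu_j-\nu_{j+1}$. For (c),
divide $\nu_{\lceil x\sqrt n\rceil}(H)$ and $\nu_{\lceil x\sqrt n\rceil}(M_n)$ by
$\binom n{\lfloor n/2\rfloor}$. We get two nonincreasing functions of $x$ whose
distance in $L^1(0,\infty)$ tends to zero. By (\ref{tail}), the second converges
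to $e^{-x^2/2}$ for $x>0$. As this limit is continuous, so does the first. \qed

\subsection{Final remarks}
Theorem~\ref{main} does not determine the exact multiplicities of the elementary
divisors, and we do not know the true order of its error term. The lower bound on
$\theta(1-\theta)$ is used only in Lemma~\ref{uniform}. For connection sets of size
polynomial in $n$, Theorem~\ref{bulk} and the lower bound in Theorem~\ref{shift}
still apply, but we have not proved a matching upper bound.

For odd $p$, the basis (\ref{basis}) again confines the large elementary divisors
to a matrix $Y$ with $O(p^n/\sqrt\rho)$ rows. The eigenvalues then lie in a
cyclotomic field, and we have not determined the distribution of the exponents
of $Y$.

\begin{thebibliography}{99}
\bibitem{Albert} A. A. Albert, \emph{Symmetric and alternate matrices in an
arbitrary field, I}, Trans. Amer. Math. Soc. \textbf{43} (1938), 386--436.

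\bibitem{Bai} H. Bai, \emph{On the critical group of the $n$-cube}, Linear
Algebra Appl. \textbf{369} (2003), 251--261.

\bibitem{BKR} G. Benkart, C. Klivans, V. Reiner, \emph{Chip firing on Dynkin
diagrams and McKay quivers}, Math. Z. \textbf{290} (2018), 615--648.

\bibitem{Bier} T. Bier, \emph{Remarks on recent formulas of Wilson and Frankl},
European J. Combin. \textbf{14} (1993), 1--8.

\bibitem{Paley} D. B. Chandler, P. Sin, Q. Xiang, \emph{The Smith and critical
groups of Paley graphs}, J. Algebraic Combin. \textbf{41} (2015), 1013--1022.

\bibitem{CSX} D. B. Chandler, P. Sin, Q. Xiang, \emph{The Smith group of the
hypercube graph}, Des. Codes Cryptogr. \textbf{84} (2017), 283--294;
arXiv:1511.00272.

\bibitem{DJ} J. E. Ducey, D. M. Jalil, \emph{Integer invariants of abelian Cayley
graphs}, Linear Algebra Appl. \textbf{445} (2014), 316--325.

\bibitem{GMMY} J. Gao, J. Marx-Kuo, V. McDonald, C. H. Yuen, \emph{Sandpile
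groups of Cayley graphs of $\F_2^r$}, arXiv:1912.06919.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem{Rogozin} B. A. Rogozin, \emph{An estimate for concentration functions},
Theory Probab. Appl. \textbf{6} (1961), 94--97.

\bibitem{Wilson} R. M. Wilson, \emph{A diagonal form for the incidence matrices
of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990),
609--615.

\bibitem{Wood} M. M. Wood, \emph{The distribution of sandpile groups of random
graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

\bibitem{Yuen} C. H. Yuen, \emph{The critical groups of Adinkras up to $2$-rank
of Cayley graphs}, Electron. J. Combin. \textbf{31} (2024), no.~1, P1.38.
\end{thebibliography}
\end{document}
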